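# Power-law delay of Fisher–KPP level sets with slowly decaying initial data in a quasi-periodic setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the correction to the leading-order position of Fisher–KPP level sets, for slowly decaying initial data in an analytic medium with two frequencies. The medium is not assumed to be weak or strong. The answer depends on whether the generalized principal eigenvalue $\lambda(p)$ has a flat piece. If it has none, the delay is at most $t^{o(1)}$. If it has one, then for every sub-exponential datum the rear of the level set is delayed by a power of $t$. For a large class of data we compute the exponent from $\lambda(p)$. It equals $1/3$ on an open set of media. For these media, this answers a question of Liang, Xu and Zhou.

## 1. Introduction and main results

We are concerned with the level sets of solutions to
$$u_t=u_{xx}+f(x,u)\quad(t>0,\ x\in\mathbb R),\qquad u(0,x)=u_0(x)\in[0,1].\tag{1.1}$$
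Write $c(x)=\partial_sf(x,0)$ and $\mathbb T=\mathbb R/\mathbb Z$, and let $\|y\|_{\mathbb T}$ be the distance from $y$ to $\mathbb Z$. The medium satisfies:

**(A1)** $c(x)=V(x,\omega_0+\alpha x)$, where $V>0$ is real analytic on $\mathbb T^2$.

**(A2)** For each $\delta>0$ there is $c_\delta>0$ with $\|j\alpha\|_{\mathbb T}\ge c_\delta j^{-1-\delta}$ for all $j\geq1$.

Condition (A2) holds for almost every $\alpha$ and for every algebraic irrational. The reaction satisfies:

**(F1)** $f$ is Lipschitz, $f(x,0)=f(x,1)=0$, and $f_0(s)\le f(x,s)\le c(x)s$, where $f_0$ is continuous and positive on $(0,1)$.

**(F2)** $f(x,s)\ge c(x)s-Cs^{1+\gamma_0}$ on $[0,1]$ for some $C,\gamma_0>0$.

The initial data have the form
$$u_0=e^{-h}\text{ on }[R_0,\infty),\qquad h\in C^1,\quad h'>0,\quad h(+\infty)=+\infty,\quad h'(+\infty)=p_0\in[0,\infty).\tag{1.2}$$
They are called sub-exponential if $p_0=0$. Fix $\theta\in(0,1)$. For large $t$, the two ends of the level set $\{x\ge0:u(t,x)=\theta\}$ are
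$$x^-(t)=\inf\{x\ge0:u(t,x)\le\theta\},\qquad x^+(t)=\sup\{x\ge0:u(t,x)\ge\theta\}.$$

Hamel and Roques [HR] showed that sub-exponential data produce accelerating level sets in homogeneous media, and Henderson [He] treated periodic media. In almost periodic media the relevant object is the generalized principal eigenvalue $\lambda(p)$ of Berestycki and Nadin [BN]. Let $L_p\phi=e^{-px}(\partial_x^2+c)(e^{px}\phi)$. Call $\phi>0$ admissible if $\phi'/\phi$ is bounded and $\ln\phi(x)=o(|x|)$. Then $\lambda(p)$ is both the supremum of the $\lambda$ for which $L_p\phi\ge\lambda\phi$ has an admissible solution and the infimum of those for which $L_p\phi\le\lambda\phi$ has one. It is a convex function of $p$.

Liang, Xu and Zhou [LXZ] proved that $h(x^\pm(t))\sim\lambda(0)t$ for sub-exponential data. They asked whether there are lower-order corrections like Bramson's $\ln t$ term for localized data [Br, HNRR], and how to determine them. We therefore study the **delays**
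$$d^\pm(t)=\lambda(0)\,t-h(x^\pm(t)),\qquad d^+\le d^-.$$

Two quantities govern them. Let $A_n(\omega)$ be the transfer matrix from $0$ to $n$ of $y''+V(x,\omega+\alpha x)y=Ey$. It is holomorphic in a strip $|\operatorname{Im}\omega|<\rho$. Put
$$L(E,\eta)=\lim_{n\to\infty}\frac1n\int_{\mathbb T}\ln\|A_n(\omega+i\eta)\|\,d\omega,\qquad L(E)=L(E,0).$$

**Definition 1.1.** Set
$$p_c=\max\{p\ge0:\lambda(p)=\lambda(0)\},\qquad \kappa=\frac1{2\pi}\,\partial_\eta^+L(\lambda(0),\eta)\big|_{\eta=0}.$$
We say that $\lambda$ has a *flat piece* if $p_c>0$.

The number $\kappa$ is Avila's acceleration [Av]. It is an integer, and $\kappa\ge1$ when $p_c>0$. Below, a bound by $t^{o(1)}$ means a bound by $C_\delta t^\delta$ for every $\delta>0$.

**Theorem 1.1.** *Assume (A1), (A2), (F1), (F2) and (1.2). As $t\to\infty$, the following hold.*

*(i) If $p_c=0$, then $d^-(t)\le t^{o(1)}$.*

*(ii) If $0\le p_0<p_c$, then*
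$$t^{\frac1{2\kappa+1}-o(1)}\le d^-(t)\le t^{\frac13+o(1)},\qquad d^+(t)\ge-C\ln^2t.$$

*(iii) If $h'\le Ch^{-1/2}$, then $-\ln t\le d^+(t)\le t^{o(1)}$, whatever the value of $p_c$.*

Thus, for sub-exponential data, the delay grows like a power of $t$ if and only if $\lambda$ has a flat piece. For the data in (iii), only the rear of the level set is affected. The exponent is determined by the way $\lambda$ leaves its flat piece.

**Theorem 1.2.** *Assume in addition that $p_c>0$ and $h'\le Ch^{-a}$ for some $a>0$. Let*
$$\beta=\limsup_{p\downarrow p_c}\frac{\ln(\lambda(p)-\lambda(0))}{\ln(p-p_c)}.$$
*Then $2\le\beta\le2\kappa$ and*
$$\liminf_{t\to\infty}\frac{\ln d^-(t)}{\ln t}=\frac1{1+\beta}.$$
*If the upper limit defining $\beta$ is a limit, then $d^-(t)=t^{1/(1+\beta)+o(1)}$.*

The next result exhibits the exponent $1/3$ in a habitat of narrow patches of varying quality.

**Theorem 1.3.** *The set of $V$ with $p_c>0$ and $\kappa=1$ is open for uniform convergence on a complex strip. It contains*
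$$V(y_1,y_2)=1+(\mu+\nu\cos2\pi y_2)\sum_{j\in\mathbb Z}\frac{e^{-(y_1-j-1/2)^2/2r^2}}{\sqrt{2\pi}\,r}$$
*whenever $\mu\ge\nu\ge2$ and $r>0$ is small enough. On this set, $d^-(t)=t^{1/3+o(1)}$ for all data (1.2) with $p_0<p_c$.*

The other alternative also occurs. If $V$ is close to a constant, there is a positive quasi-periodic eigenfunction [Ko], and then $p_c=0$.

The flat piece is known to limit the construction of transition fronts [NR, LWZZ]. Unbounded front widths in almost periodic media are studied in [LXZZ], and special media whose level set diameters grow like a power of time are built in [DHH]. We know of no earlier determination of the delay for slowly decaying data in a quasi-periodic medium.

The mechanism is familiar from the parabolic Anderson model [Kö]: growth takes place on rare favourable intervals. We average subharmonic functions along the rotation, following Bourgain–Goldstein [BG] and Goldstein–Schlag [GS]. Proposition 3.1 is a counterpart, at the spectral edge and along every orbit, of the Hölder estimate with exponent below $1/(2\kappa)$ that Han and Schlag [HS] proved for discrete operators. For strongly coupled discrete operators, the exponent $1/2$ at the edge appears in [FT]. The main new ingredients are Theorems 2.1 and 2.2, which combine averaging with positivity and require no lower bound on the Lyapunov exponent.

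**Outline of this paper.** Section 2 estimates the positive solutions of the linearized equation. Section 3 locates the favourable intervals. Section 4 returns to (1.1), proves the three theorems and gives examples.

## 2. Estimates for the linearized equation

Let $H_\omega=\partial_x^2+V(x,\omega+\alpha x)$. Translation by an integer $j$ turns $H_\omega$ into $H_{\omega+j\alpha}$, and $\lambda_0:=\sup\operatorname{spec}H_\omega>0$ does not depend on $\omega$. We take $E\in[\lambda_0,\lambda_0+1]$ and write $A(a,b)$ for the transfer matrix from $a$ to $b$. The function $U_n=\ln\|A_n\|$ is subharmonic in $\omega$, and $0\le U_n\le Cn$ after decreasing $\rho$. Its mean on $\operatorname{Im}\omega=\eta$ is denoted by $\bar U_n(\eta)$, and $\bar U_n=\bar U_n(0)$. Constants never depend on $\omega$ or $E$.

We use the following known facts.

* **(K1)** The Lyapunov exponent of an analytic $SL(2,\mathbb C)$ cocycle over an irrational rotation is continuous in the cocycle [AJS]. It is convex in $\eta$, with one-sided slopes in $2\pi\mathbb Z$ [Av].
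* **(K2)** $n^{-1}\max_{\mathbb T}U_n\to L(E)$ [Fu].
* **(K3)** Under (A2), $\big|\sum_{j<k}F(\omega+j\alpha)-k\int_{\mathbb T} F\big|\le C_\delta k^\delta\operatorname{Var}F$ [KN, Ch. 2]. In particular, $k$ consecutive multiples of $\alpha$ are $C_\delta k^{\delta-1}$-dense in $\mathbb T$.

If $\phi>0$ solves $H_\omega\phi=E\phi$ on $\mathbb R$, then $m=\phi'/\phi$ is a global solution of $m'=E-V-m^2$. Hence $|m|\le C$.

Now let $E=\lambda_0+\epsilon$ with $0<\epsilon\le1$, and put $\ell=1+\ln(1/\epsilon)$. There are positive solutions $\phi^\pm$ decaying at $\pm\infty$, with logarithmic derivatives $m^\pm$. Let $G(x,y)$ be the kernel of $(E-H_\omega)^{-1}$ and let $G(x)=G(x,x)$. Then
$$\frac1{G(x)}=m^-(x)-m^+(x)=\min\{\langle\varphi,(E-H_\omega)\varphi\rangle:\varphi\in H^1,\ \varphi(x)=1\}.$$
This quadratic form is at least $\epsilon\|\varphi\|_2^2$ and at least $\|\varphi'\|_2^2-C\|\varphi\|_2^2$. Replacing $\omega$ by $\omega'$ changes it by at most $C|\omega-\omega'|\|\varphi\|_2^2$. Also $(\ln G)'=m^++m^-$. Therefore
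$$C^{-1}\le G(x)\le C/\epsilon,\qquad|(\ln G)'|\le C,\qquad|\ln G_\omega(x)-\ln G_{\omega'}(x)|\le C|\omega-\omega'|/\epsilon.\tag{2.1}$$

Define
$$S(a,b)=\frac12\int_a^b\frac{dx}{G(x)},\qquad S_n(\omega)=S(0,n).$$
Up to constant factors, $\phi^\pm=\sqrt G\,e^{\mp S(0,\cdot)}$. Thus
$$A(a,b)=P(b)\operatorname{diag}(e^{S},e^{-S})P(a)^{-1},\qquad P=\sqrt G\begin{pmatrix}1&1\\m^-&m^+\end{pmatrix},\qquad\det P=-1.$$
Let $D(a,b)$ be the upper right entry of $A(a,b)$. For $a<b$ we obtain
$$G(a,b)=\sqrt{G(a)G(b)}\,e^{-S(a,b)},\qquad D(a,b)=2\sqrt{G(a)G(b)}\,\sinh S(a,b),\tag{2.2}$$
$$\big|\ln\|A(a,b)\|-S(a,b)\big|\le\tfrac12\ln\big(G(a)G(b)\big)+C\le C\ell.\tag{2.3}$$

By (2.3), $\int_{\mathbb T}S_n=nL(E)$. Unique ergodicity then shows that $\phi^\pm e^{\pm L(E)x}$ is admissible, so $\lambda(\pm L(E))=E$. Moreover $\lambda(p)\ge\lambda_0$ for all $p$, because a positive supersolution bounds every Dirichlet eigenvalue. Letting $E\downarrow\lambda_0$ and using (K1) and convexity gives
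$$\lambda(0)=\lambda_0,\qquad p_c=L(\lambda_0).$$
It also shows that $q(\epsilon):=L(\lambda_0+\epsilon)-p_c$ is the inverse function of $\lambda(p_c+\cdot)-\lambda_0$. In particular, $q$ is increasing and concave.

Next we average $U_n$ along the rotation. Put $U_{n,k}(\omega)=k^{-1}\sum_{0\le j<k}U_n(\omega+j\alpha)$. For $Z\subset\mathbb T$ of positive measure, put
$$W_k(Z)=\sup_{\xi\in\mathbb T}\frac1{|Z|}\int_Z\max_{0\le j<k}\ln\frac1{\|\omega+j\alpha-\xi\|_{\mathbb T}}\,d\omega\ \le\ \ln\frac{2ek}{|Z|}.\tag{2.4}$$
The inequality holds because the integrand exceeds $\ln(1/s)$ on a set of measure at most $2ks$.

Fix $\eta\in(0,\rho/2)$. Let $N_n$ be the Riesz mass of $U_n$ in $|\operatorname{Im}\omega|<\eta$, normalized so that $\ln|e^{2\pi i\omega}-\zeta|$ has mass one. The function $\bar U_n(\cdot)$ is even and convex, so Jensen's formula gives
$$N_n\le\frac{\bar U_n(\eta_1)-\bar U_n}{\pi(\eta_1-\eta)}\quad(\eta<\eta_1<\rho).\tag{2.5}$$
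In particular, $N_n\le Cn$.

**Lemma 2.1.** *For each $\delta>0$ there is $C$ such that, for all $n,k$ and $Z$,*
$$\max_{\mathbb T}U_{n,k}\le\bar U_n+Cnk^{\delta-1},\qquad\frac1{|Z|}\int_ZU_{n,k}\ge\bar U_n-Cnk^{\delta-1}-\frac{N_n}kW_k(Z).$$

*Proof.* Put $z=e^{2\pi i\omega}$. On the annulus $|\operatorname{Im}\omega|<\eta$, write $U_n=\int\ln|z-\zeta|\,d\mu(\zeta)+w$, where $\mu\geq0$ has mass $N_n$ and $w$ is harmonic. The $L^1$ norm of $w$ is at most $Cn$. Hence its variation on the unit circle is at most $Cn$, and (K3) applies to $w$.

Take $s=c_1k^{-2}$ with $c_1$ small. By (A2), at most one of the points $z_j=e^{2\pi i(\omega+j\alpha)}$, $0\le j<k$, lies within $s$ of a given $\zeta$. The function $\ln\max(|z-\zeta|,s)$ has variation $O(\ln(1/s))$ on the circle. Its mean differs by $O(s)$ from the mean $l_\zeta$ of $\ln|z-\zeta|$. By (K3),
$$\sum_{j<k}\ln|z_j-\zeta|=kl_\zeta+O(k^\delta)-\ln^+\frac s{\min_j|z_j-\zeta|}.$$
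The logarithm on the right is nonnegative. It is at most $C+\max_j\ln(1/\|\omega+j\alpha-\xi\|_{\mathbb T})$, where $2\pi\xi=\arg\zeta$. Integrating against $\mu$ gives both inequalities. ∎

**Theorem 2.1.** *For each $\delta>0$, all $\epsilon\in(0,1]$ and all $a<b$,*
$$|S(a,b)-L(E)(b-a)|\le C_\delta(1+b-a)^\delta\,\ell.$$

*Proof.* Let $\Omega_n=\max_{j\le n}\max_\omega|S_j(\omega)-jL(E)|$, so that $\Omega_1\le C$. By additivity,
$$S_n(\omega+j\alpha)-S_n(\omega)=S_j(\omega+n\alpha)-S_j(\omega).$$
Together with (2.3), this gives
$$U_{n,k}=S_n+O(\Omega_k+\ell),\qquad\bar U_n=nL(E)+O(\ell).$$
By (2.1), $S_n$ varies by $O(1)$ on any interval $Z$ of length $\epsilon/n$. Apply Lemma 2.1 with such intervals and use (2.4). For $k\le n$ we get
$$\Omega_n\le C\,\Omega_k+C\,\frac nk\,n^\delta\ell.$$
Fix an integer $i$ and let $K=\lceil n^{1/i}\rceil$. Apply this inequality to the pairs $(K^{j+1},K^j)$, $0\le j<i$. We obtain $\Omega_n\le C_{i,\delta}\,n^{1/i+\delta}\ell$. Since $i$ and $\delta$ are arbitrary, the claim follows for integer endpoints. It follows in general because $1/G$ is bounded. ∎

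Since $L(E)\ge p_c$, the choice $\delta=1/2$ gives
$$S(a,b)\ge p(b-a)-C_p\,\ell^2\qquad\text{for every }p<p_c.\tag{2.6}$$

When $p_c=0$, we work at $E=\lambda_0$ itself. A positive solution exists there, as a limit of the normalized $\phi^+$.

**Theorem 2.2.** *If $p_c=0$ and $E=\lambda_0$, then $\max_{\mathbb T}U_n\le C_\delta n^\delta$ for each $\delta>0$. Consequently, every positive solution of $H_\omega\phi=\lambda_0\phi$ satisfies*
$$|\ln\phi(x)-\ln\phi(y)|\le C_\delta(1+|x-y|)^\delta.$$

*Proof.* Let $\psi=\ln\phi$ for a positive solution $\phi$. In the coordinates $(y,\,y'-\psi'y)$, the matrix $A(a,b)$ is triangular. Its diagonal entries are $e^{\pm(\psi(b)-\psi(a))}$, and its remaining entry is $\int_a^be^{\psi(a)+\psi(b)-2\psi}$. Since $\psi'$ is bounded, for $b-a\ge1$ we have
$$\ln\|A(a,b)\|=T(a,b)+O(\ln(2+b-a)),\qquad T(a,b):=\psi(a)+\psi(b)-2\min_{[a,b]}\psi.\tag{2.7}$$

Suppose that $\max U_k\le Ck^s$ for all $k$, with some $s\in(0,1]$. This is true for $s=1$. Put
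$$k=\lceil n^{1/(1+s)}\rceil,\qquad B_n=n^{s/(1+s)+\delta},\qquad 0<\delta<\tfrac12.$$
The identity $A_n(\omega+j\alpha)A_j(\omega)=A_j(\omega+n\alpha)A_n(\omega)$ gives $|U_n-U_{n,k}|\le Ck^s$. Lemma 2.1 and (2.4) then yield, for a large constant $C$,
$$\max U_n\le\bar U_n+CB_n,\qquad|\{U_n<\bar U_n-CB_n\}|\le\frac1{10n}.\tag{2.8}$$
So we can choose $\omega$ such that $\ln\|A(x,x+n)\|\ge\bar U_n-CB_n$ for every integer $x\in[-n,2n]$.

For this $\omega$, let $x$ minimize $\psi$ among the integers of $[0,2n]$. Up to $O(1)$, $\psi(x)$ is the minimum of $\psi$ on at least one of $[x-n,x]$ and $[x,x+n]$. In either case,
$$T(x-n,x+n)=T(x-n,x)+T(x,x+n)+O(1).$$
By (2.7) and (2.8), $\bar U_{2n}\ge2\bar U_n-CB_n$. Since $\bar U_n/n\to p_c=0$, iteration gives
$$\bar U_n\le C\sum_{j\ge0}2^{-j}B_{2^jn}\le CB_n.$$
By (2.8), the exponent $s$ can now be replaced by $s/(1+s)+\delta$. The infimum $s_*$ of the possible exponents therefore satisfies $s_*\le s_*/(1+s_*)$, so $s_*=0$. The last assertion follows from (2.7). ∎

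## 3. Locating the favourable intervals

For a bounded interval $I$, let $\lambda_I<\lambda_0$ be the principal Dirichlet eigenvalue of $H_\omega$ on $I$. We call $I$ **$\epsilon$-favourable** if $\lambda_I\ge\lambda_0-\epsilon$. Put
$$\mathcal E(R)=\sup_\omega\ \sup_{|I|=R}(\lambda_0-\lambda_I).$$
We first show that favourable intervals cannot be too rare.

**Lemma 3.1.** *For each $\delta>0$ and all large $R$, $\mathcal E(R)\le C_\delta R^{-2+\delta}$.*

*Proof.* Let $Q_\omega(\varphi)=\langle\varphi,(\lambda_0-H_\omega)\varphi\rangle\ge0$. Take a partition $\sum\chi_j^2=1$ with supports of length at most $R/4$ and $\sum\chi_j'^2\le CR^{-2}$. Then
$$\sum_jQ_\omega(\chi_j\varphi)\le Q_\omega(\varphi)+CR^{-2}\|\varphi\|_2^2.$$
After an integer translation, we find $\omega_1$ and $\varphi$ supported in $[0,R/4+1]$ with $\|\varphi\|_2=1$ and $Q_{\omega_1}(\varphi)\le CR^{-2}$.

The function $F(\omega)=Q_\omega(\varphi)$ is nonnegative and $|F''|\le C$. Hence $F'^2\le2CF$, and so $F(\omega_1+s)\le2F(\omega_1)+Cs^2$.

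Now let $\omega$ be arbitrary and $|I|=R$. By (K3), there is an integer $j$ with $[j,j+R/4+1]\subset I$ and $\|\omega+j\alpha-\omega_1\|_{\mathbb T}\le CR^{-1+\delta/2}$. Use $\varphi(\cdot-j)$ as a test function. ∎

When there is a flat piece, favourable intervals cannot be too frequent either.

**Proposition 3.1.** *Let $p_c>0$, and let $\tau\in(0,1)$ satisfy $2\kappa\tau<1$. There is an integer $J$ with the following property. For all small $\epsilon$ and all $\omega$, no interval of length $\epsilon^{-\tau}$ contains $J$ $\epsilon$-favourable intervals at mutual distances at least $\ell^2$.*

*Proof.* Choose $\delta>0$ small and $J$ large so that $(1+\delta)\tau<1$ and
$$(2\kappa+\delta)(1+\delta)\big((1+\delta)\tau+1/J\big)<1-2\delta.\tag{3.1}$$
Suppose that $J$ such intervals exist for arbitrarily small $\epsilon$. We work at $E=\lambda_0+\epsilon$.

*Step 1: $G$ is large somewhere in each of these intervals.* Let $I$ be $\epsilon$-favourable, and let its principal eigenfunction $\varphi$ attain its maximum $1$ at $y$. The Dirichlet Green function of $I$ is at most $G$. Hence, by (2.2) and (2.6),
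$$1\le2\epsilon\int_IG(y,z)\,dz\le2\epsilon\max_{z\in \bar I}G(z)\int_{\mathbb R}e^{-|S(y,z)|}dz\le C\epsilon\ell^2\max_{z\in\bar I}G(z).$$
By (2.1), there are integers $x_1,\dots,x_J$, at mutual distances between $\ell^2-1$ and $\epsilon^{-\tau}+1$, such that
$$\ln G_{\omega'}(0)\ge\ell-O(\ln\ell)\quad\text{for }\omega'\in Z:=\bigcup_iZ_i,\qquad Z_i=\omega+x_i\alpha+[0,\epsilon].\tag{3.2}$$

*Step 2: a large value of $G$ lowers the transfer matrices across it.* Put
$$n_1=\lceil\ell/p_c\rceil,\qquad n=\lceil M\ell\rceil,\qquad k=n-2n_1+1,$$
with $M$ fixed so large that $n/k\le1+\delta$. Let $p_1=p_c+\delta/M$.

By (K2) and continuity in $E$, there is a fixed $j_0$ with $\max U_{j_0}\le p_1j_0$ for all small $\epsilon$. By subadditivity, $U_j\le p_1j+C$ for all $j$. For an integer $a\le-n_1$, it follows that
$$S(a,0)+\tfrac12\ln\big(G(a)G(0)\big)\le p_1|a|+C.$$
Indeed, if $S(a,0)\ge1$, the left side is at most $\ln D(a,0)+C$ by (2.2). Otherwise it is at most $\ell+C$ by (2.1).

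The same bound holds on $[0,b]$ for integers $b\ge n_1$. Add the two bounds with $b=a+n$, and use (2.3) and (3.2). For $\omega'\in Z$ and the $k$ integers $a\in[n_1-n,-n_1]$, we get
$$U_n(\omega'+a\alpha)\le p_1n-\ln G_{\omega'}(0)+C\le p_cn-(1-\delta-o(1))\ell.\tag{3.3}$$

*Step 3: the Riesz mass cannot sustain (3.3).* Choose $\eta_1>0$ with
$$L(\lambda_0,\eta_1)<p_c+2\pi(\kappa+\delta/4)\eta_1.$$
By subadditivity and continuity in $E$, the same bound holds for $\bar U_n(\eta_1)/n$ when $\epsilon$ is small. Also $\bar U_n\ge nL(E)\ge np_c$. If $\eta/\eta_1$ is fixed small enough, (2.5) gives $N_n\le(2\kappa+\delta)n$.

Apply Lemma 2.1 to $Z+(n_1-n)\alpha$ and compare with (3.3). Since $nk^{-1/2}=o(\ell)$, we get
$$(1-\delta-o(1))\,\ell\le(2\kappa+\delta)(1+\delta)\,W_k(Z).\tag{3.4}$$

The integers $x_i+j$, $0\le j<k$, are distinct. By (A2), the points $(x_i+j)\alpha$ are therefore $s$-separated with $s=c_1\epsilon^{(1+\delta)\tau}\gg\epsilon$. Given $\xi$, at most one $i$ has some $Z_i+j\alpha$ within $s/4$ of $\xi$. Using (2.4) for that $i$,
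$$W_k(Z)\le\ln\frac4s+\frac1J\ln\frac{2ek}\epsilon=\Big((1+\delta)\tau+\frac1J+o(1)\Big)\ell.$$
Together with (3.4), this contradicts (3.1). ∎

If $\kappa=0$, the choice $\tau=3/4$ would contradict Lemma 3.1. This confirms that $\kappa\ge1$ when $p_c>0$.

The exact density of favourable intervals is given by $q$. Put
$$\sigma=\liminf_{\epsilon\to0}\frac{\ln q(\epsilon)}{\ln\epsilon}=\frac1\beta.$$

**Proposition 3.2.** *Let $p_c>0$ and let $\delta>0$ be small.*

*(i) An interval $I$ with $|I|\ge1$ contains at most $C_\delta(q(\epsilon)|I|+|I|^\delta\ell)$ disjoint $\epsilon$-favourable intervals, for $\epsilon\le1/2$. Moreover, $\sigma\le1/2$.*

*(ii) $\mathcal E(\epsilon^{-\sigma-3\delta})\le\epsilon^{1-10\delta}$ along a sequence $\epsilon\to0$. If $\sigma$ is positive and is a limit, this holds for all small $\epsilon$.*

*Proof.* Let $\lambda_0-e_j$, with $0<e_1<e_2<\cdots$, be the Dirichlet eigenvalues on $I=(a,b)$. As a function of $E$, $D(a,b)$ is entire of order $1/2$, and these eigenvalues are its zeros, all simple. By (2.1) and (2.2), $\ln D(a,b)=S(a,b)+O(\ell)$.

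Put $r(\epsilon)=q(2\epsilon)-q(\epsilon)$, so that $r(\epsilon)\le q(\epsilon)$ by concavity. Hadamard's factorization and Theorem 2.1 give, for each $\delta'>0$,
$$F_I(\epsilon):=\sum_j\ln\frac{2\epsilon+e_j}{\epsilon+e_j}=r(\epsilon)|I|+O(|I|^{\delta'}\ell).\tag{3.5}$$

(i) If $I$ contains $J$ disjoint $\epsilon$-favourable intervals, then $e_J\le\epsilon$ by the min-max principle. Hence $F_I(\epsilon)\ge J\ln(3/2)$, which gives the count. By Lemma 3.1, every interval of length $\epsilon^{-1/2-\delta}$ is $\epsilon$-favourable for small $\epsilon$. Letting $|I|\to\infty$ in the count gives $q(\epsilon)\ge C^{-1}\epsilon^{1/2+\delta}$. Thus $\sigma\le1/2$.

(ii) We have $r(\epsilon)\ge\epsilon^{\sigma+\delta}$ along a sequence. Otherwise, summing over dyadic scales would give $q(\epsilon)\le C\epsilon^{\sigma+\delta}$ for all small $\epsilon$.

If $\sigma$ is a positive limit, the same inequality holds for all small $\epsilon$. Indeed, with $\epsilon'=\epsilon^{1-\delta/2}$, concavity gives
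$$r(\epsilon)\ge\frac{\epsilon}{\epsilon'}\big(q(\epsilon')-q(2\epsilon)\big)\ge\frac12\epsilon^{\delta/2}q(\epsilon').$$

Take a small $\epsilon$ with $r(\epsilon)\ge\epsilon^{\sigma+\delta}$. Let $|I|=\epsilon^{-\sigma-3\delta}$ and $\epsilon_1=\epsilon^{1-10\delta}$. By (3.5), $\sigma\le1/2$ and $q(\epsilon_1)\le\epsilon_1^{\sigma-\delta}$,
$$F_I(\epsilon)\ge\tfrac12\epsilon^{-2\delta},\qquad F_I(\epsilon_1)\le2\epsilon^{-9\delta}.$$
The $j$-th term of $F_I(\epsilon)$ lies between $\epsilon/(2(\epsilon+e_j))$ and $\epsilon/(\epsilon+e_j)$. If $e_1\ge\epsilon_1$, we would therefore have
$$F_I(\epsilon)\le4\frac{\epsilon}{\epsilon_1}F_I(\epsilon_1)\le8\epsilon^\delta,$$
a contradiction. Hence $e_1<\epsilon_1$ for every such $I$ and every $\omega$. ∎

## 4. The delay for slowly decaying initial data

From now on $\omega=\omega_0$, and constants may depend on $f$, $u_0$ and $\theta$.

### 4.1 Sub- and supersolutions

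**Lemma 4.1.** *If $t_0\ge1$, $\Delta\ge0$ and $u(t_0,y)\ge e^{-\Delta}$, then $u(t,x)>\theta$ for all $t\ge t_0+C(1+\Delta+|x-y|)$.*

*Proof.* By (F1), (F2) and $\min V>0$, we have $f(x,s)\ge f_1(s)$ for a homogeneous monostable $f_1$ with $f_1'(0)>0$. Fix $r_0$ large. Harnack's inequality gives $u(t_0+1,\cdot)\ge C^{-1}e^{-\Delta}$ on $[y-r_0,y+r_0]$.

On this interval, a multiple of $e^{f_1'(0)t/2}\cos(\pi(x-y)/2r_0)$ is a subsolution until it reaches a fixed small height. This takes time at most $C(1+\Delta)$. From then on, the solution spreads at a positive speed by [AW]. ∎

**Lemma 4.2.** *Let $R$ be large, $x\ge R_0+R$ and $h(x)\le\lambda_0t$. Let $\varphi$ be the principal eigenfunction on $I=(x-R,x)$, with $\max\varphi=1$. There is a constant $s_1>0$ such that*
$$u(s,\cdot)\ge s_1\varphi\ \text{ on }I\qquad\text{for all }s\ge h(x)/\lambda_0+C(1+t\,\mathcal E(R)).$$

*Proof.* By Lemma 3.1, $\lambda_I\ge\lambda_0-\mathcal E(R)\ge\lambda_0/2$. By (F2), $\xi(s)\varphi$ is a subsolution on $I$ if $\xi'=\lambda_I\xi-C\xi^{1+\gamma_0}$. Choose $s_1$ with $Cs_1^{\gamma_0}\le\lambda_0/4$, and take $\xi(0)=\min(e^{-h(x)},s_1)$. Then $\xi(0)\varphi\le u_0$ on $I$. Integrating the equation for $\xi$ gives $\xi(s)\ge s_1$ for $s\ge h(x)/\lambda_I+C$. ∎

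Lemma 4.1 also shows that $u(t,\cdot)>\theta$ on $[0,R_0+R]$ when $t\ge CR$. Combining the two lemmas, we obtain
$$d^-(t)\le C\big(t\,\mathcal E(R)+R\big)\qquad\text{for }C\le R\le t/C.\tag{4.1}$$

**Lemma 4.3.** *Let $p_0<p<p'<p_c$, and enlarge $R_0$ so that $h'\le p$ on $[R_0,\infty)$. For large $t$,*
$$u(s,x)\le e^{\lambda_0s-h(x)+C\ln^2t}\qquad(0\le s\le t,\ x\ge R_0).\tag{4.2}$$
*Suppose also that $I=(y_1,y_2)\subset[R_0,\infty)$ has length at most $t$ and is not $\epsilon$-favourable, where $\epsilon\le1$. Then, for $x\in I$,*
$$u(t,x)\le e^{\lambda_0t+C\ln^2t}\Big(e^{-h(y_1)-\epsilon t}+e^{-h(y_1)-p'(x-y_1)}+e^{-h(y_2)-p'(y_2-x)}\Big).\tag{4.3}$$

*Proof.* By (F1), $u$ is a subsolution of $v_t=H_\omega v$. We use the solutions $\phi^\pm$ at $E=\lambda_0+1/t$. For $x\ge R_0$ and all $y\in\mathbb R$, (2.1) and (2.6) give
$$u_0(y)\le Ce^{-h(x)+p|x-y|}\le e^{-h(x)+C\ln^2t}\Big(\frac{\phi^+(y)}{\phi^+(x)}+\frac{\phi^-(y)}{\phi^-(x)}\Big).$$
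The right side multiplied by $e^{Es}$ solves the linear equation. Comparison, evaluated at $y=x$, proves (4.2).

Let $v$ solve the linear Dirichlet problem on $I$ with datum $u_0$. By (4.2) and comparison on $I$,
$$u(s,x)\le v(s,x)+e^{Es+C\ln^2t}\Big(e^{-h(y_1)}\frac{\phi^+(x)}{\phi^+(y_1)}+e^{-h(y_2)}\frac{\phi^-(x)}{\phi^-(y_2)}\Big).$$
The two quotients are bounded by (2.1) and by (2.6) with $p'$. Finally,
$$\|v(t)\|_\infty\le C\|v(t-1)\|_2\le Ct^{1/2}e^{(\lambda_0-\epsilon)t-h(y_1)}.$$
This proves (4.3). ∎

### 4.2 Proof of the main results and examples

*Proof of Theorem 1.1.* (i) Take $R=t^{2/3}$, so that $t\mathcal E(R)\le1$ for large $t$. Let $x$, $I$ and $\varphi$ be as in Lemma 4.2, and let $\phi$ be a positive solution at $E=\lambda_0$. The function $\chi=\varphi/\phi$ satisfies
$$(\phi^2\chi')'=(\lambda_I-\lambda_0)\phi\varphi\le0.$$
It is therefore concave in the variable $\int\phi^{-2}$. By Theorem 2.2, $\ln\phi$ oscillates by at most $CR^\delta$ on $I$. Concavity now gives $\varphi(x-1)\ge R^{-1}e^{-CR^\delta}$.

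By Lemmas 4.2 and 4.1, $u(t,x)>\theta$ whenever $x\ge R_0+R$ and $h(x)\le\lambda_0t-Ct^\delta$. The points of $[0,R_0+R]$ are covered by Lemma 4.1. Hence $d^-(t)\le Ct^\delta$.

(ii) The upper bound on $d^-$ is (4.1) with $R=t^{1/3}$, together with Lemma 3.1. The bound on $d^+$ is (4.2).

For the lower bound on $d^-$, fix $0<\gamma<\gamma'<1/(2\kappa+1)$. Put
$$\Delta=t^\gamma,\qquad\epsilon=t^{\gamma'-1},\qquad\tau=\frac{\gamma'}{1-\gamma'}<\frac1{2\kappa},$$
and let $J$ be given by Proposition 3.1. With $p,p'$ as in Lemma 4.3, choose $K\ge4$ so large that
$$p'(K-\sqrt K)\ge pK+1,\qquad p'(\sqrt K-1)\ge p+1.$$
Define $X$ by $h(X)=\lambda_0t-\Delta/2$. Then $X\ge t/C$.

Consider the intervals
$$(X-Kr,\ X-r),\qquad r=K^{2j}\Delta,\quad0\le j<J.$$
For large $t$ they lie in $[R_0,\infty)$ and in a window of length $t^{\gamma'}=\epsilon^{-\tau}$. Their mutual distances exceed $\ell^2$. Hence one of them is not $\epsilon$-favourable.

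Apply (4.3) to that interval at $x=X-\sqrt K\,r$. Since $h'\le p$ and $r\ge\Delta$,
$$u(t,x)\le e^{\Delta/2+C\ln^2t}\big(e^{pKr-t^{\gamma'}}+2e^{-r}\big)\longrightarrow0.$$
Thus $x^-(t)\le X$, which means $d^-(t)\ge t^\gamma/2$.

(iii) The hypothesis says that $h^{3/2}$ is Lipschitz. For large $x$ and $R_0\le y\le x$, this gives
$$h(x)-h(y)\le p\,(x-y),\qquad p:=Ch(x)^{-1/2}.\tag{4.4}$$

Take $R=t^{1/2+\delta}$, so that $t\mathcal E(R)\le1$. Take $x$ with $h(x)=\lambda_0t-C_1$, where $C_1$ is a large constant. Lemmas 4.2 and 4.1 give $u(t,y)>\theta$ at the maximum point $y\in(x-R,x)$ of $\varphi$. By (4.4), $d^+(t)\le Ct^\delta$.

Conversely, let $x$ be any large point. By (4.4), $u_0\le Ce^{-h(x)+p|\cdot-x|}$ on $\mathbb R$. Let $v\ge u$ solve the linear equation with datum $u_0$, and put $w=ve^{-2p|\cdot-x|}$. Integration by parts gives
$$\tfrac12\tfrac d{dt}\|w\|_2^2\le(\lambda_0+4p^2)\|w\|_2^2.$$
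Using the Gaussian bound on the heat kernel over the last unit of time, we get
$$u(t,x)\le C\|w(t-1)\|_2\le Ch(x)^{1/4}\exp\big(\lambda_0t+Ct/h(x)-h(x)\big).$$
This tends to $0$ uniformly on $\{h(x)\ge\lambda_0t+\ln t\}$. Hence $d^+(t)\ge-\ln t$. ∎

*Proof of Theorem 1.2.* Here $p_0=0$. For the values of $\epsilon$ in Proposition 3.2(ii), apply (4.1) with $R=\epsilon^{-\sigma-3\delta}$ and $t=R\,\epsilon^{10\delta-1}$. This gives
$$d^-(t)\le Ct^{(\sigma+3\delta)/(1+\sigma-7\delta)}.\tag{4.5}$$
Hence the lower limit of $\ln d^-/\ln t$ is at most $\sigma/(1+\sigma)=1/(1+\beta)$.

Comparison with Theorem 1.1(ii) gives $\sigma\ge1/(2\kappa)$, and Proposition 3.2(i) gives $\sigma\le1/2$. So $2\le\beta\le2\kappa$. If $\beta$ is a limit, Proposition 3.2(ii) shows that (4.5) holds for all large $t$.

It remains to prove the matching lower bound. Fix $0<\gamma<\gamma'<\sigma/(1+\sigma)$ and $0<\delta<\min(a,\gamma'-\gamma)$. Put $\Delta=t^\gamma$ and $\epsilon=t^{\gamma'-1}$, so that $q(\epsilon)\le t^{-\gamma'}$ for large $t$. With $p'$ as in Lemma 4.3, define $X$ by $h(X)=\lambda_0t-p'\Delta/4$.

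The window $[X-\Delta t^\delta,X]$ contains $\lfloor t^\delta\rfloor$ disjoint intervals of length $\Delta$. By Proposition 3.2(i), at most $Ct^{\delta/2}$ of them are $\epsilon$-favourable. Choose one that is not. On the window we have $h'\le Ct^{-a}$, so $h$ varies there by $o(\Delta)$. At the midpoint $x$ of the chosen interval, (4.3) gives
$$u(t,x)\le e^{p'\Delta/4+o(\Delta)}\big(e^{-t^{\gamma'}}+2e^{-p'\Delta/2}\big)\longrightarrow0.$$
Therefore $d^-(t)\ge p't^\gamma/4$ for all large $t$. ∎

*Proof of Theorem 1.3.* By (K1), the conditions $p_c>0$ and $\kappa=1$ together are equivalent to
$$L(\lambda_0)>0\quad\text{and}\quad L(\lambda_0,\eta)-L(\lambda_0)<4\pi\eta\ \text{ for some }\eta>0.\tag{4.6}$$
The number $\lambda_0$ is continuous in $V$, so (4.6) is an open condition, again by (K1).

For the given potentials, $\lambda_0\ge\int_{\mathbb T^2}V=1+\mu$. Also $\lambda_0\le C$ uniformly in $r$, by the embedding $H^1(0,1)\subset L^\infty$ with a small constant in front of the derivative. Take any sequence $r\to0$ along which $\lambda_0\to1+k^2$, with $k>0$. The matrices $A_1$ at energy $\lambda_0$ converge, uniformly on $|\operatorname{Im}\omega|\le2$, to
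$$A^0(\omega)=B\begin{pmatrix}1&0\\-\mu-\nu\cos2\pi(\omega+\alpha/2)&1\end{pmatrix}B,$$
where $B$ is the transfer matrix of $y''=k^2y$ over a length $1/2$.

With $z=e^{2\pi i\omega}$, the matrix $zA^0$ is a polynomial in $z$. Its value at $z=0$ has rank one and spectral radius $\nu\sinh k/(2k)>1$. Herman's subharmonicity argument [Her] therefore shows that the Lyapunov exponent $L^0$ of $A^0$ satisfies $L^0(0)>0$.

Moreover, $L^0(\eta)$ is convex and at most $2\pi|\eta|+C$, so $L^0(1)-L^0(0)\le2\pi$. By (K1), (4.6) holds with $\eta=1$ for all small $r$. The last assertion is Theorem 1.1(ii). ∎

We now return to the four types of sub-exponential data considered in [HR, LXZ], and add exponential data. Let $V$ be as in Theorem 1.3, let $a>0$, and let $u_0$ have the stated form for large $x$.

* If $u_0=(\ln x)^{-a}$, then $a\ln\ln x^-(t)=\lambda(0)t-t^{1/3+o(1)}$.
* If $u_0=x^{-a}$, then
$$x^-(t)=\exp\Big(\frac{\lambda(0)t}{a}-t^{1/3+o(1)}\Big),\qquad\frac{x^+(t)}{x^-(t)}=\exp\big(t^{1/3+o(1)}\big).$$
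The equivalence $x^-\sim x^+$ stated for this example in [LXZ] must therefore be read on the logarithmic scale.
* If $u_0=e^{-x^a}$ with $a<1$, then $x^-(t)=(\lambda(0)t)^{1/a}-t^{1/a-2/3+o(1)}$.
* If $u_0=e^{-x/\ln x}$, then $x^-(t)=X(t)-t^{1/3+o(1)}$, where $X/\ln X=\lambda(0)t$.
* If $u_0=e^{-px}$ with $0<p<p_c$, then $x^-(t)=\lambda(0)t/p-t^{1/3+o(1)}$.

Three questions remain open. We do not know whether $\beta=2$ for a typical $V$ with a flat piece. When $p_c=0$, Theorem 1.1(i) excludes a power-law delay but does not decide whether a delay of order $\ln t$ occurs. Finally, Lemma 2.1 is one-dimensional in the phase, so media with three or more frequencies require a different argument.

## References

[AJS] A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles, *J. Eur. Math. Soc.* 16 (2014).

[Av] A. Avila, Global theory of one-frequency Schrödinger operators, *Acta Math.* 215 (2015).

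[AW] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[BG] J. Bourgain, M. Goldstein, On nonperturbative localization with quasi-periodic potential, *Ann. of Math.* 152 (2000).

[BN] H. Berestycki, G. Nadin, Spreading speeds for one-dimensional monostable reaction-diffusion equations, *J. Math. Phys.* 53 (2012).

[Br] M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983).

[DHH] A. Drewitz, P. Hanigk, L. Hartung, Sublinear power-law growth of level set diameters in heterogeneous F-KPP equations, arXiv:2611.03332.

[FT] J.-L. Figueras, T. Ohlson Timoudas, Sharp 1/2-Hölder continuity of the Lyapunov exponent at the bottom of the spectrum for a class of Schrödinger cocycles, *Discrete Contin. Dyn. Syst.* 40 (2020).

[Fu] A. Furman, On the multiplicative ergodic theorem for uniquely ergodic systems, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).

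[GS] M. Goldstein, W. Schlag, Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions, *Ann. of Math.* 154 (2001).

[He] C. Henderson, Propagation of solutions to the Fisher-KPP equation with slowly decaying initial data, *Nonlinearity* 29 (2016).

[Her] M. Herman, Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2, *Comment. Math. Helv.* 58 (1983).

[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, The logarithmic delay of KPP fronts in a periodic medium, *J. Eur. Math. Soc.* 18 (2016).

[HR] F. Hamel, L. Roques, Fast propagation for KPP equation with slowly decaying initial conditions, *J. Differential Equations* 249 (2010).

[HS] R. Han, W. Schlag, Avila's acceleration via zeros of determinants, and applications to Schrödinger cocycles, preprint, 2022.

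[KN] L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[Ko] S. M. Kozlov, Ground states of quasiperiodic operators, *Dokl. Akad. Nauk SSSR* 271 (1983).

[Kö] W. König, *The Parabolic Anderson Model*, Birkhäuser, 2016.

[LWZZ] X. Liang, H. Wang, Q. Zhou, T. Zhou, Traveling fronts for Fisher–KPP lattice equations in almost-periodic media, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 41 (2024).

[LXZ] X. Liang, L. Xu, T. Zhou, Spreading speeds for Fisher-KPP equations with slowly decaying initial data in an almost periodic setting, arXiv:2606.31553.

[LXZZ] X. Liang, L. Xu, Q. Zhou, T. Zhou, An upper bound for the mean speed of transition fronts and unbounded front widths for Fisher KPP equations in almost periodic media, arXiv:2609.30760.

[NR] G. Nadin, L. Rossi, Generalized transition fronts for one-dimensional almost periodic Fisher-KPP equations, *Arch. Ration. Mech. Anal.* 223 (2017).
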